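\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qt}{\mathbb{Q}[t^{\pm1}]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ens}{\mathcal{P}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\HA}{\mathcal{H}}
\newcommand{\mi}{{\underline{i}}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

\title{A short proof of the universality of\\ equivariant triple intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider null-homologous knots in rational homology 3-spheres, with a marking of their Blanchfield module. Moussard proved that their degree one invariants, for null Lagrangian-preserving surgeries, all come from equivariant triple intersections and from the order of the first homology group. We give a short proof of this theorem. The triple intersections are the coordinates of the cube of one twisted cohomology class. A cabling argument reduces every surgery to borromean surgeries and a connected sum, and the four-square theorem computes the connected sums. Beyond textbook topology, we use only two classical facts about borromean surgeries.
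\end{abstract}

\tableofcontents

\section{Introduction}

Garoufalidis and Rozansky \cite{GR} filtered the space of knots in integral homology spheres by means of borromean surgeries whose leaves do not link the knot. In rational homology spheres, the corresponding move is the null Lagrangian-preserving surgery \cite{Les2,M3}. It preserves the Blanchfield module $(\Al,\bl)$, so it acts on knots equipped with a marking of this module. In \cite[Theorem 2.14]{M}, Moussard computed the degree one part of the resulting theory. It consists of one line for each prime number, and of the space $\HA$ of coinvariants of $\Lambda^3\Al$, which she detected by equivariant triple intersections.

Her proof rests on a series of earlier works. It uses the orthogonal decomposition of Blanchfield forms \cite{M1}, and the realization of their isomorphisms through rational S-equivalence \cite{M3}. It uses three results of \cite{M2}: the decomposition of Lagrangian-preserving surgeries into elementary ones, and the classifications of the degree one invariants of rational homology spheres and of framed rational homology tori. It also uses a calculus of diagrams labelled by equivariant linking numbers, developed in her thesis (see \cite{M4}). The later papers \cite{M4,AM} concern unmarked knots, for which $\HA$ disappears, and we know of no other proof.

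The proof given here needs none of these results. Its main step is the following. In degree one, the effect of a surgery is unchanged when we modify its surroundings. We insert around the surgery the double of a cable space. Seen from the larger handlebody thus created, the surgery is a connected sum followed by an \emph{integral} surgery. This works in every genus at once. In genus one, it shows that, up to a term given by the order of the homology, the effect of a connected sum depends only on the rational quadratic form of a linking matrix. The four-square theorem then shows that this term is all there is.

Several ingredients have antecedents. Twisted triple cup products of knot exteriors were studied by Nosaka \cite{Nos}. The trilinear form of a Lagrangian-preserving surgery appears in \cite{AL,Les1}. Lemma \ref{lemmalk} is a form of the theorem of Matveev \cite{Mat} and Murakami--Nakanishi \cite{MN}. Other borrowed ideas are credited where they occur.

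\paragraph{Description of the paper}
Section \ref{secstat} contains the statements and the two facts that we quote. The invariant is built in Section \ref{secint}, and its variation is computed in Section \ref{secvar}. Section \ref{secreal} gives ways to produce surgeries and settles the degree zero case. Universality is proved in Section \ref{secG1}. The estimates of $\dim\HA$ in \cite{M} are independent of this theorem, and we do not revisit them.

\paragraph{Convention and notation}
Manifolds and knots are oriented, and embeddings of 3-manifolds preserve the orientation. Homology and tensor products are over $\Q$ by default. A $\Q$HS is a rational homology 3-sphere. A $\Q$HH (resp.\ $\Z$HH) is a compact 3-manifold with the rational (resp.\ integral) homology of a handlebody. The word \emph{handlebody} alone means a standard one. Numbered references to \cite{M} follow its arXiv version.

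\section{Statement of the results} \label{secstat}

\subsection{Marked pairs and null LP-surgeries}

Let $K$ be a null-homologous knot in a $\Q$HS $M$. Write $X$ for its exterior, $\rho:\tX\to X$ for the infinite cyclic covering, and $\tau$ for the positive generator of the deck group. The \emph{Alexander module} is $H_1(\tX)$, with $t$ acting as $\tau$. It has finite dimension over $\Q$, and $t-1$ acts invertibly on it. Let $x,y$ be 1-cycles of $\tX$ with disjoint projections. If $\partial S=Q(\tau)x$ with $0\neq Q\in\Qt$, put
$$lk_e(x,y)=\frac{1}{Q(t)}\sum_{k\in\Z}\langle S,\tau^ky\rangle\, t^k .$$
Reduction modulo $\Qt$ gives the \emph{Blanchfield form}, which is hermitian and non-degenerate \cite{Bla}.

Fix a module with a form $(\Al,\bl)$ which arises in this way, and let $\delta$ generate the annihilator of $\Al$. A \emph{marked pair} is a triple $P=(M,K,\xi)$, where $\xi:\Al\to H_1(\tX)$ is an isomorphism respecting the forms, given up to powers of $t$. Let $\Ens$ be the set of their homeomorphism classes.

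The \emph{Lagrangian} of a $\Q$HH $A$ is $\Lag_A=\ker(H_1(\partial A)\to H_1(A))$. An \emph{LP-surgery} $(\frac BA)$ replaces $A$ by a $\Q$HH $B$ with the same boundary and the same Lagrangian. It is \emph{integral} if $A$ and $B$ are $\Z$HH's. For $A\subset X$, we call $A$ and the surgery \emph{null} if $H_1(A)\to H_1(X)$ is zero, that is, if $A$ lifts to $\tX$.

If the boundary of a rational 2-chain lies outside $A$, its part in $A$ can be replaced by a chain in $B$, and conversely. So LP-surgeries preserve the linking numbers of outside cycles. In the null case the same applies in $\tX$, where the cycles outside $\rho^{-1}(A)$ span $\Al$. These cycles carry the marking over to the new pair, which is denoted by $P(\frac BA)$.

Let $\F_0$ be the $\Q$-vector space with basis $\Ens$. Let $\F_n$ be spanned by the sums $\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}P((s_i)_{i\in I})$, where $s_1,\dots,s_n$ are disjoint null LP-surgeries on some $P$. A map from $\Ens$ to a $\Q$-vector space has \emph{degree at most $n$} if its linear extension kills $\F_{n+1}$. Put $\G_1=\F_1/\F_2$, and write $[P;s]$ for the class of $P(s)-P$ (the opposite of the bracket of \cite{M}). The defining relations of $\G_1$ read
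\begin{equation} \label{eqloc}
[P;s]=[P(s');s]\qquad\text{when $s$ and $s'$ are disjoint.}
\end{equation}

\subsection{Equivariant triple intersections} \label{subsecint}

Let $\Al_h$ and $\HA$ be the coinvariants of the diagonal action of $t$ on $\Al^{\otimes3}$ and on $\Lambda^3\Al$. Thus
$$\HA=\Lambda^3\Al\,/\,(x\wedge y\wedge z=tx\wedge ty\wedge tz).$$
We identify $\HA$ with the antisymmetric part of $\Al_h$, by sending $x_1\wedge x_2\wedge x_3$ to $\sum_\sigma \mathrm{sgn}(\sigma)\,x_{\sigma(1)}\otimes x_{\sigma(2)}\otimes x_{\sigma(3)}$.

Let $\mu_1,\mu_2,\mu_3$ be rational 1-cycles in $\tX$ with disjoint projections, and let $Q_j$ be a divisor of $\delta$ which kills $\beta_j=[\mu_j]$. Choose 2-chains $S_j$ in $\Int\tX$ with $\partial S_j=Q_j(\tau)\mu_j$, all of whose translates are transverse. Moussard's \emph{equivariant triple intersection} is
$$\langle S_1,S_2,S_3\rangle_e=\sum_{k,l\in\Z}\langle S_1,\tau^{-k}S_2,\tau^{-l}S_3\rangle\,t_2^kt_3^l,$$
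taken in $\Q[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]/(t_1t_2t_3-1,Q_1(t_1),Q_2(t_2),Q_3(t_3))$. When $Q\beta=0$, define $f_{\beta,Q}:\Al\to\Qt/(Q)$ by $f_{\beta,Q}(x)=Q\,\bl(\beta,x)$.

\begin{proposition} \label{proph}
There is a map $h:\Ens\to\HA$ such that, for all choices as above,
$$\langle S_1,S_2,S_3\rangle_e=(f_{\beta_1,Q_1}\otimes f_{\beta_2,Q_2}\otimes f_{\beta_3,Q_3})(h(P)).$$
\end{proposition}

In particular, the triple intersections depend only on $P$, the $\beta_j$ and the $Q_j$. Conversely, they determine $h$. Take any cyclic decomposition $\Al=\bigoplus_i\frac{\Qt}{(\delta_i)}\eta_i$. For $\mi=(i_1,i_2,i_3)$, let $\phi_\mi(P)$ be the triple intersection for $\beta_j=\eta_{i_j}$ and $Q_j=\delta_{i_j}$. The map $\theta(x)=\sum_if_{\eta_i,\delta_i}(x)\eta_i$ is a $\Q$-linear automorphism of $\Al$, since $\bl$ is non-degenerate, and $\theta t=t^{-1}\theta$. With $t_j$ acting on the $j$-th factor, the proposition gives
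$$\sum_\mi\phi_\mi(P)\cdot\eta_{i_1}\otimes\eta_{i_2}\otimes\eta_{i_3}=\theta^{\otimes3}(h(P)).$$
The invariant $\hslash$ of \cite[\S 6.2]{M} is obtained by keeping the terms with $i_1\leq i_2\leq i_3$ and replacing $\otimes$ by $\wedge$. On antisymmetric tensors, this only rescales each summand by a non-zero constant. So \emph{$h$ and $\hslash$ differ by a fixed automorphism of $\HA$}, and the theorems below hold for both.

\subsection{Degree one invariants of marked pairs}

For a prime $p$, let $\nu_p(P)$ be the $p$-adic valuation of $|H_1(M;\Z)|$, and let $B_p$ be any rational homology ball with $H_1(B_p;\Z)\cong\Z/p\Z$. Put $\nu=(\nu_p)_p$. Here is the main theorem.

\begin{theorem}[Moussard] \label{thmain}
The map $(\nu,h)$ has degree at most one, and it induces an isomorphism
$$\G_1\ \cong\ \Big(\bigoplus_{p\ \mathrm{prime}}\Q\Big)\oplus\HA .$$
The $p$-th line is spanned by $[P;\frac{B_p}{B^3}]$, for any $P\in\Ens$, and $\HA$ is spanned by the null borromean surgeries. Every invariant of degree at most one is the sum of a constant and of a linear function of $(\nu,h)$.
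\end{theorem}

The proof also yields the set of values of the triple intersections.

\begin{theorem}[Moussard] \label{thonto}
The map $h:\Ens\to\HA$ is onto.
\end{theorem}

\paragraph{Remark}
In \cite[Theorem 2.7]{M}, this is phrased in terms of the map $\phi$ which records only the triple intersections with $Q_1=Q_2=Q_3=\delta$. That statement should be read with the family $(\phi_\mi)$, from which $\hslash$ is built, because $\phi$ alone can lose information. Let $\pi=t^2+t+1$ and $\Al=\Qt/(\pi^2)\oplus(\Qt/(\pi))^3$, which is an Alexander module by \cite{M1}. Let $x_1,x_2,x_3$ generate the last three summands. Taking a determinant at a primitive cube root of unity $\omega$ shows that $x_1\wedge x_2\wedge x_3\neq0$ in $\HA$. The contribution of this element to $\phi$ is divisible by $\pi(t_1)\pi(t_2)\pi(t_3)$. This product vanishes in the target of $\phi$. Indeed, over $\C$ and with $t_j=\omega^{\pm1}e^{y_j}$, the two local factors of this ring are $\C[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2,y_1+y_2+y_3)$, where $y_1y_2y_3=0$.

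\paragraph{The case of integral homology spheres}
Define $\G_1^\Z$ in the same way, using knots in integral homology spheres, markings of $H_1(\tX;\Z)$ by a fixed integral Blanchfield module $(\Al_\Z,\bl)$, and integral null LP-surgeries. Put $\Al=\Al_\Z\otimes_\Z\Q$.

\begin{theorem}[Moussard] \label{thZ}
The map $h$ induces an isomorphism $\G_1^\Z\cong\HA$.
\end{theorem}

For this variant only, we quote from \cite{M3} the degree zero statement: any two such marked pairs are related by a finite sequence of integral null LP-surgeries.

\subsection{Borromean surgeries}

A \emph{Y-graph} $\Gamma$ consists of three loops, the \emph{leaves}, joined by three edges to a central vertex, and thickened to an oriented disk with three holes. This surface frames and orients the leaves, and orders them cyclically. The \emph{borromean surgery} on $\Gamma$ is an integral LP-surgery on a regular neighborhood of $\Gamma$ (see \cite{Mat,GGP}). It does not depend on the orientation of the surface. The old and the new handlebody, glued along their boundary, form the $0$-surgery on the Borromean rings. This is the 3-torus, and the leaves are a basis of its first integral homology group.

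We quote two facts. In both, homeomorphisms are relative to the boundary.

\begin{proposition}[{\cite[Lemma 4.11]{AL}}] \label{propAL}
Every integral LP-surgery $(\frac BA)$ is a finite composition of borromean surgeries performed in the interior.
\end{proposition}

\begin{proposition}[{\cite[Corollary 4.3]{GGP}, \cite[\S 4.3]{AL}}] \label{propcut}
Let $\Gamma$ be a Y-graph in a handlebody $W$, one leaf of which is a band sum of framed knots $a_1$ and $a_2$ away from the rest of $\Gamma$. Let $\Gamma_i$ be obtained by replacing this leaf by $a_i$. Then $W(\Gamma)-W(\Gamma_1)-W(\Gamma_2)+W$ is a combination of alternating sums defined by families of at least two disjoint Y-graphs in $W$.
\end{proposition}

\section{Equivariant triple intersections} \label{secint}

This section contains the construction of $h$ and the proof of Proposition \ref{proph}.

A $\Qt$-module $R$ defines a local system on $X$, whose cochains are the equivariant $R$-valued cochains of $\tX$. Suppose that $t-1$ is invertible on $R$. Since $t-1$ kills $H_0(\tX)$ and $H_*(\partial\tX)$, the universal coefficient theorem over $\Qt$ gives $H^*(\partial X;R)=0$ and
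\begin{equation} \label{equct}
H^1(X,\partial X;R)=H^1(X;R)=\Hom_{\Qt}(\Al,R).
\end{equation}
Let $u\in H^1(X,\partial X;\Al)$ correspond to the identity of $\Al$, and set
$$h(P)=(u\cup u\cup u)\cap[X]\ \in\ H_0(X;\Al^{\otimes3})=\Al_h .$$
By graded commutativity, $h(P)$ is antisymmetric, so it lies in $\HA$. It is unchanged when the marking is multiplied by $t$. Signs are chosen so that cup products are dual to intersections.

\begin{proof}[Proof of Proposition \ref{proph}]
Let $R_j$ be $\Qt/(Q_j)$, with $\tau$ acting as $t^{-1}$. As $Q_j(1)\neq0$, (\ref{equct}) applies to it. The locally finite chain $\hat S_j=\sum_kt^k\,\tau^{-k}S_j$ is equivariant, and it is a cycle with coefficients in $R_j$, because its boundary is $Q_j(t)\sum_kt^k\,\tau^{-k}\mu_j$. Its intersection with a 1-cycle $x$ is $Q_j\,lk_e(\mu_j,x)=f_{\beta_j,Q_j}([x])$. By (\ref{equct}), its Poincar\'e dual is $(f_{\beta_j,Q_j})_*u$. The right-hand side of the formula therefore counts, with their coefficients, the $\tau$-orbits of triple points of $\hat S_1,\hat S_2,\hat S_3$. Taking in each orbit the point which lies on $S_1$ gives the left-hand side.
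\end{proof}

\section{Variation under null LP-surgeries} \label{secvar}

We now show that $h$ and $\nu$ have degree at most one.

Let $(\frac BA)$ be a null LP-surgery on $P$, and put $Z=B\cup(-A)$. Let $(z_i)$ be a basis of $H_1(Z)=H_1(A)$, with dual basis $(z_i^*)$. Choose a lift of $A$, and let $\bar z_i\in\Al$ be the image of $z_i$.

\begin{lemma} \label{lemmavar}
We have
$$h(P(\tfrac BA))-h(P)=\sum_{i<j<k}\langle z_i^*\cup z_j^*\cup z_k^*,[Z]\rangle\ \bar z_i\wedge\bar z_j\wedge\bar z_k .$$
The difference $\nu(P(\frac BA))-\nu(P)$ depends only on $A$, $B$ and the identification of their boundaries.
\end{lemma}

\begin{proof}
The space $\Omega=X\cup_{\partial A}B$ contains $X$, the new exterior $X'$, and $Z$. In $H_3(\Omega,\partial X)$, we have $[X']-[X]=[Z]$. Since $\Lag_A=\Lag_B$, the Mayer--Vietoris sequence gives $H_1(\tX)=H_1(\tilde\Omega)=H_1(\tX')$. So (\ref{equct}) holds for $\Omega$, and it provides a class $u$ which restricts to those of $X$ and $X'$. On $Z$, the local system is trivial and $u=\sum_iz_i^*\otimes\bar z_i$. Evaluating $u\cup u\cup u$ on $[Z]$ gives the formula.

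The second assertion is known from \cite{M2}; here is a direct argument, with integral coefficients. Let $E$ be the exterior of $A$ in $M$, and let $L_A\cong H_2(A,\partial A)$ be the kernel of $H_1(\partial A)\to H_1(A)$. The pair $(M,E)$ gives the exact sequence
$$0\to L_A\to H_1(E)\to H_1(M)\to H_1(A,\partial A)\to0 .$$
The same holds for $B$, and $L_A$, $L_B$ are lattices in $\Lag_A$. Hence
$$\frac{|H_1(M(\frac BA))|}{|H_1(M)|}=\frac{|H_1(B,\partial B)|}{|H_1(A,\partial A)|}\cdot\frac{[L_A:L_A\cap L_B]}{[L_B:L_A\cap L_B]},$$
which does not involve $E$.
\end{proof}

Neither variation is affected by a disjoint null LP-surgery, so $(\nu,h)$ is defined on $\G_1$. Let $e_p$ be the $p$-th basis vector of $\bigoplus_p\Q$, and let $\Gamma$ be a null Y-graph which has a lift with leaves $a,b,c$. The lemma and the cohomology ring of the 3-torus give
\begin{equation} \label{eqvalues}
(\nu,h)[P;\tfrac{B_p}{B^3}]=(e_p,0),\qquad (\nu,h)[P;\Gamma]=(0,\ \varepsilon\,[a]\wedge[b]\wedge[c]),
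\end{equation}
where $\varepsilon=\pm1$ is fixed by the orientation conventions.

\section{Realization by LP-surgeries} \label{secreal}

\subsection{Recognizing LP-surgeries}

\begin{lemma} \label{lemmahb}
Let $F$ be a closed connected surface. Every Lagrangian subspace $\Lag\subset H_1(F)$ is the Lagrangian of a handlebody bounded by $F$. A given non-separating simple curve $c$ with $[c]\in\Lag$ can be required to bound a disk in it.
\end{lemma}

\begin{proof}
If $\Lag\neq0$, such a curve exists, since primitive classes are represented by simple curves. Attach a 2-handle along $c$, and apply induction to the new surface and the Lagrangian $\Lag/[c]\subset[c]^\perp/[c]$.
\end{proof}

\begin{lemma} \label{lemmadrill}
Let $C$ and $C'$ be compact connected 3-manifolds with the same non-empty boundary $F$, possibly disconnected. Suppose that the maps from $H_1(F)$ to $H_1(C)$ and to $H_1(C')$ are onto and have the same kernel. Then an LP-surgery turns $C$ into $C'$. It is integral if the hypothesis holds over $\Z$.
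\end{lemma}

\begin{proof}
In both manifolds, drill out arcs joining one component of $F$ to each of the others. The meridian of each arc bounds a punctured component of $F$, so the hypothesis is preserved. We may thus assume that $F$ is connected. Then $H^2(C)\cong H_1(C,F)=0$, so $C$ is a homology handlebody, and so is $C'$.
\end{proof}

\begin{lemma} \label{lemmalk}
Let $U$ be a disjoint union of handlebodies, and let $e_0,e_1:U\to S^3$ be embeddings. Suppose that $lk(e_0x,e_0y)=lk(e_1x,e_1y)$ for all 1-cycles $x\subset\partial U$ and $y\subset\Int U$. Then the two exteriors differ, relative to $\partial U$, by an integral LP-surgery, hence by borromean surgeries.
\end{lemma}

\begin{proof}
By Mayer--Vietoris, $H_1(\partial U;\Z)$ maps onto the first homology group of each exterior. By Alexander duality, the kernel consists of the $x$ such that $lk(e_ix,e_iy)=0$ for all $y$. Apply Lemma \ref{lemmadrill} and Proposition \ref{propAL}.
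\end{proof}

\subsection{Degree zero}

The next statement is the main theorem of \cite{M3}. As there, we reduce to non-singular Seifert forms and use Trotter's observation \cite{Tro} that $\bl$ then determines the intersection form. A cyclic gluing takes the place of S-equivalence.

\begin{proposition} \label{propG0}
Any two elements $P,P'$ of $\Ens$ are related by a finite sequence of null LP-surgeries.
\end{proposition}

\begin{proof}
After such surgeries, we may assume that $P$ has a Seifert surface $\Sigma$ whose genus is minimal in the whole equivalence class of $P$. Cutting $X$ along $\Sigma$ gives a null $\Q$HH $E$, with $\dim H_1(E)=\dim H_1(\Sigma)$. Both push-off maps $H_1(\Sigma)\to H_1(E)$ are isomorphisms. Otherwise, a non-separating simple curve on one side of $\Sigma$ would lie in $\Lag_E$; replacing $E$ by the handlebody of Lemma \ref{lemmahb}, we could compress $\Sigma$.

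As $\tX$ is a chain of copies of $E$, a lift of $\Sigma$ identifies $H_1(\Sigma)$ with $\Al$. Let $T$ be the automorphism of $H_1(\Sigma)$ given by $t$. As a cobordism from $\Sigma$ to $\tau\Sigma$, the manifold $E$ induces $T^{-1}$, which is symplectic since $\Lag_E$ is Lagrangian. For $x,y\in H_1(\Sigma)$, the cycle $\tau x-Tx$ bounds in this copy of $E$. With $y^+$ pushed into the same copy, we get $lk_e(\tau x-Tx,y^+)=\pm\langle Tx,y\rangle_\Sigma$, for a universal sign. Hence
$$\bl(x,y)=\pm\langle T(t-T)^{-1}x,y\rangle_\Sigma \mod \Qt .$$
This fraction is the only representative of its class which is regular at $0$ and vanishes at $\infty$. Its value at $0$ is $\mp\langle x,y\rangle_\Sigma$. So $\bl$ determines the intersection form.

Do the same for $P'$. The markings give a symplectic isomorphism $\zeta:H_1(\Sigma)\to H_1(\Sigma')$ with $\zeta T=T'\zeta$. The graph of a symplectic isomorphism is Lagrangian. So Lemma \ref{lemmahb} provides handlebodies $C$, a cobordism from $\Sigma$ to $\Sigma'$ inducing $\zeta$, and $C'$, a cobordism from $\Sigma'$ to $\Sigma$ inducing $T^{-1}\zeta^{-1}$. Then $C\cup_{\Sigma'}C'$ is a $\Q$HH with the Lagrangian of $E$. Substitute it for $E$.

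The new knot has $\Sigma'$ as a second Seifert surface. Cutting along $\Sigma'$ gives $C'\cup_\Sigma C$, which induces $\zeta T^{-1}\zeta^{-1}=T'^{-1}$. A second null LP-surgery replaces it by $E'$ and produces the pair underlying $P'$. The markings agree, because $x\subset\Sigma$ is homologous to $\zeta x\subset\Sigma'$ in $C$.
\end{proof}

\section{Degree one invariants of marked pairs} \label{secG1}

\subsection{The borromean subquotient} \label{subsecborro}

\begin{proposition} \label{propY}
There is a linear map $Y:\HA\to\G_1$ such that $[P;\Gamma]=Y([a]\wedge[b]\wedge[c])$, for every $P\in\Ens$ and every null Y-graph $\Gamma$ which has a lift with leaves $a,b,c$.
\end{proposition}

Fix $P$ for the moment. By a \emph{triple} we mean a framed link $(a,b,c)$ in $\tX$ on which $\rho$ is injective. Joining its components by generic edges and projecting, we obtain a null Y-graph $\Gamma$. The first lemma adapts standard arguments of \cite{GGP}.

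\begin{lemma} \label{lemmay}
The class $y(a,b,c)=[P;\Gamma]$ depends neither on the edges nor on the framings. It is antisymmetric, and $y(\tau a,\tau b,\tau c)=y(a,b,c)$. For fixed $b$ and $c$, it is an additive function of the class of $a$ in $H_1(\tX\setminus\rho^{-1}\rho(b\cup c);\Z)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ come from the same triple. In general position, $\rho$ is injective on the union of their lifts, so both lie in a null handlebody $W$. Complete $W$ to a Heegaard splitting $S^3=W\cup W^*$. As the framed leaves agree, Lemma \ref{lemmalk} applies to the unions of $W^*$ with neighborhoods of $\Gamma$ and of $\Gamma'$. Thus an integral LP-surgery in $W\setminus\Gamma$ turns $(W,\Gamma)$ into $(W,\Gamma')$, and $[P;\Gamma]=[P;\Gamma']$ by (\ref{eqloc}).

Clearly $y$ is invariant under $\tau$, under cyclic permutations, and under isotopies through triples. By Proposition \ref{propcut}, it is additive under generic band sums in each variable.

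Let $o_k$ be a small $k$-framed unknot, away from $\rho^{-1}\rho(b\cup c)$. Since $o_0$ is a band sum of two copies of itself, $y(o_0,b,c)=0$. Since $o_0$ is also a band sum of $a$ and of a reversed parallel of $a$, we get $y(-a,b,c)=-y(a,b,c)$. As $o_k$ is isotopic to $-o_k$, it follows that $y(o_k,b,c)=0$. So framings do not matter. Reversing the surface of $\Gamma$ gives $y(a,b,c)=y(-b,-a,-c)=-y(b,a,c)$.

A homotopy of $a$ outside $\rho^{-1}\rho(b\cup c)$ projects to isotopies and self-crossing changes of $\rho(a)$. A crossing change is a band sum with a small unknot, so it preserves $y$. Hence $y(\cdot,b,c)$ is a function on the fundamental group of $\tX\setminus\rho^{-1}\rho(b\cup c)$. By additivity it is a homomorphism, so it factors through $H_1$.
\end{proof}

The last step of the next proof is the holonomy argument of \cite[Lemma 7.4]{M}.

\begin{lemma} \label{lemmamer}
If $m$ is a lift of a small meridian of $\rho(b)$, then $y(m,b,c)=0$.
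\end{lemma}

\begin{proof}
Let $D$ be a small ball which contains $\rho(m)$, meets $\rho(b)$ in an arc, and misses $\rho(c)$. Write $b$ as a band sum of $b'$ and $m'$, with $\rho(b')$ outside $D$ and $\rho(m')$ inside $D$. Then $y(m,b',c)=0$, so $y(m,b,c)=y(m,m',c)$.

Now let $c$ vary outside $\rho^{-1}(D)$. Removing balls does not change $H_1$, so by Lemma \ref{lemmay} we have $y(m,m',c)=\psi([c])$ for a linear map $\psi:\Al\to\G_1$. Drag $D$ once around a meridian of $K$, avoiding $\rho(c)$. This isotopy gives
$$y(m,m',c)=y(\tau m,\tau m',c)=y(m,m',\tau^{-1}c).$$
So $\psi$ vanishes on $(t-1)\Al=\Al$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propY}]
The map $H_1(\tX\setminus\rho^{-1}\rho(b\cup c);\Z)\to H_1(\tX;\Z)$ is onto, and its kernel is generated by the lifts of the meridians of $\rho(b)$ and $\rho(c)$. By the two lemmas, $y(a,b,c)$ is a trilinear, antisymmetric and $t$-invariant function of $[a],[b],[c]$. This defines $Y$ for the pair $P$.

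Given a null LP-surgery $(\frac BA)$, the space $\HA$ is spanned by the classes of Y-graphs which avoid $A$. By (\ref{eqloc}), the pairs $P$ and $P(\frac BA)$ define the same map $Y$. Proposition \ref{propG0} completes the proof.
\end{proof}

\subsection{Cabling}

Put $\overline\G=\G_1/Y(\HA)$. Null borromean surgeries vanish in this quotient. The connected sum with a $\Q$HS $N$ is a null LP-surgery on a ball; let $\kappa(N)\in\overline\G$ be its class. By (\ref{eqloc}) and Proposition \ref{propG0}, $\kappa(N)$ does not depend on the marked pair. Consequently $\kappa(N\sharp N')=\kappa(N)+\kappa(N')$.

Let $H$ be a null handlebody in $P$. Complete it, in any way, to a Heegaard splitting $S^3=H\cup H^*$.

\begin{proposition} \label{propcable}
For every LP-surgery $(\frac BH)$, we have $[P;\frac BH]=\kappa(B\cup H^*)$ in $\overline\G$.
\end{proposition}

For $d\geq1$, let $U\subset\Int H^*$ be a handlebody of the same genus, whose $i$-th handle runs $d$ times along the $i$-th handle of $H^*$. The image of $H_1(U;\Z)$ is then $d\,H_1(H^*;\Z)$. Put $H_d=S^3\setminus\Int U$. This is a $\Z$HH which contains $H$. By Alexander duality, the image of $H_1(H;\Z)$ is $d\,H_1(H_d;\Z)$.

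\begin{lemma} \label{lemmacollar}
After a null LP-surgery in an outer collar of $\partial H$, the embedding of $H$ in the knot exterior extends to a null embedding of $H_d$.
\end{lemma}

\begin{proof}
Put $C=H^*\setminus\Int U$. We have $H_*(C,\partial U)=H_*(H^*,U)=0$, and $H_*(C,\partial H)=0$ by duality. So the double $C\cup_{\partial U}(-C)$ is a rational homology cobordism from $\partial H$ to itself, and by symmetry it induces the identity on $H_1(\partial H)$. By Lemma \ref{lemmadrill}, an LP-surgery replaces the collar by this double. The result contains $H\cup C=H_d$. The collar and $H_d$ are null because $H$ is.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcable}]
Put $N=B\cup H^*=S^3(\frac BH)$ and $d=|H_1(N;\Z)|$. By (\ref{eqloc}) and Lemma \ref{lemmacollar}, we may assume that $H\subset H_d\subset X$.

The connected sum with $N$ turns $H_d$ into the exterior of an embedding $e_0:U\to S^3\sharp N=N$. The surgery $(\frac BH)$ turns $H_d$ into the exterior of the embedding $e_1:U\subset H^*\subset N$. It suffices to relate these two exteriors by borromean surgeries, which will be null since they take place in a null $\Q$HH.

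Both embeddings induce zero on integral first homology: $e_0$ because it lies in a ball, and $e_1$ by the choice of $d$. Both give the same linking numbers between cycles of $U$, since both come from $U\subset S^3$ by an LP-surgery outside $U$.

Take a Heegaard splitting $N=W\cup W'$, and isotope each $e_i$ into $W$. The kernel of $H_1(W;\Z)\to H_1(N;\Z)$ is generated by the boundaries of the meridian disks of $W'$. By sliding the handles of $e_i(U)$ across these disks, we arrange that all cycles of $e_i(U)$ bound in $W$.

Now complete $W$ to a Heegaard splitting $S^3=W\cup W^*$. The cycles of $e_i(U)$ have the same linking numbers in $S^3$ as in $N$, and they do not link the cycles of $W^*$. By Lemma \ref{lemmalk}, applied to $U\sqcup W^*$, the exteriors of $e_0$ and $e_1$ in $W$ differ by borromean surgeries. Gluing $W'$ back gives the result.
\end{proof}

\subsection{Connected sums}

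\begin{proposition} \label{propsum}
There are elements $c_p\in\overline\G$ such that, for every $\Q$HS $N$,
$$\kappa(N)=\sum_pv_p(|H_1(N;\Z)|)\,c_p,$$
where $v_p$ is the $p$-adic valuation.
\end{proposition}

\begin{proof}
Every $\Q$HS $N$ is given by surgery on a framed link in $S^3$. The linking matrix defines a lattice $L$ with a non-degenerate integral symmetric form, and $|\det L|=|H_1(N;\Z)|$. All such lattices occur. By Lemma \ref{lemmalk}, $\kappa(N)$ depends only on the linking matrix. Changes of basis are realized by handle slides and orientation reversals, so we may write $\kappa(N)=\kappa(L)$.

We claim that, if $L'\subset L$ has prime index $p$, then $\kappa(L')-\kappa(L)$ depends only on $p$. Choose a basis $(x_1,\dots,x_n)$ of $L$ such that $(px_1,x_2,\dots,x_n)$ is a basis of $L'$, and a corresponding link. Let $V=S^1\times D^2$ be a neighborhood of the first component, with framing curve $\ell$ and meridian $m$. Fix once and for all a knot $k\subset S^1\times D^2$ with winding number $p$, and let $m'$ be its meridian. The group $H_1(V\setminus k;\Z)$ has basis $(\ell,m')$, and $m=pm'$. Frame $k$ by its parallel of class $p\ell$. Replacing the first component by $k$ multiplies its linking numbers with the other components by $p$, and its framing by $p^2$. So the new link represents $L'$.

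Surgery on the core of $V$ gives a solid torus $H$ with Lagrangian $\Q\ell$. Surgery on $k$ gives a manifold $T_p$ with $H_1(T_p;\Z)=(\Z/p\Z)\,\ell\oplus\Z m'$. This is a $\Q$HH with the same Lagrangian (a $p$-torus, in the language of \cite{M2}). By Proposition \ref{propcable},
$$\kappa(L')-\kappa(L)=[P\sharp N;\tfrac{T_p}{H}]=\kappa(T_p\cup H^*),$$
and $H^*$ can be chosen independently of the link. This proves the claim. Call this element $2c_p$.

Put $\kappa_0(L)=\kappa(L)-\sum_pv_p(\det L)\,c_p$. Since $\det L'=p^2\det L$, the value of $\kappa_0$ does not change on passing to a sublattice of finite index. So it depends only on the rational form $L\otimes_\Z\Q$. It is additive under orthogonal sums, and it vanishes on $\langle\pm1\rangle$, which represent $S^3$.

Let $a$ be a non-zero integer. By the four-square theorem, there is a rational quaternion of norm $|a|$. Multiplication by it shows that $\langle a,a,a,a\rangle$ is isometric over $\Q$ to $\pm\langle1,1,1,1\rangle$. Hence $4\kappa_0(\langle a\rangle)=0$. As rational forms are diagonalizable, $\kappa_0=0$.
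\end{proof}

\subsection{Description of $\G_1$}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $(\frac BA)$ be a null LP-surgery on $P$. By Lemma \ref{lemmahb}, there is a handlebody $H$ with the boundary and the Lagrangian of $A$. With $P'=P(\frac HA)$, we have
$$[P;\tfrac BA]=[P';\tfrac BH]-[P';\tfrac AH].$$
By Propositions \ref{propcable} and \ref{propsum}, $\overline\G$ is therefore spanned by the $c_p$, and $c_p$ is the class of $[P;\frac{B_p}{B^3}]$ for any $P$. So the linear map
$$\Big(\bigoplus_p\Q\Big)\oplus\HA\longrightarrow\G_1,\qquad (e_p,0)\mapsto[P;\tfrac{B_p}{B^3}],\quad (0,x)\mapsto\varepsilon Y(x),$$
is onto. By (\ref{eqvalues}), $(\nu,h)$ is a left inverse of this map. Both are thus isomorphisms.

Let $\lambda$ be an invariant of degree at most one. On $\F_1$, it equals $g\circ(\nu,h)$ for a linear map $g$. By Proposition \ref{propG0}, the difference of any two marked pairs lies in $\F_1$. So $\lambda-g\circ(\nu,h)$ is constant.
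\end{proof}

\begin{proof}[Proof of Theorem \ref{thonto}]
Every element of $\HA$ is a sum of terms $\frac{\varepsilon}{d}[a]\wedge[b]\wedge[c]$, with $d\geq1$ and $(a,b,c)$ a triple in any given pair. It suffices to add one such term to $h(P)$. As in \cite[\S 6.1]{M}, we first divide $[a]$ by $d$. Apply Lemma \ref{lemmacollar} to a tubular neighborhood $H$ of $\rho(a)$. This modifies only a null solid torus, so $h$ is unchanged by Lemma \ref{lemmavar}. The class $\frac1d[a]$ is now represented by a knot in a lift of $H_d$, and $[b]$, $[c]$ are still represented by $b$, $c$. By (\ref{eqvalues}), a borromean surgery adds the required term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thZ}]
Lemmas \ref{lemmay} and \ref{lemmamer} use only integral LP-surgeries. With the quoted degree zero statement in place of Proposition \ref{propG0}, Subsection \ref{subsecborro} gives a map $Y:\HA\to\G_1^\Z$. It is onto by Proposition \ref{propAL}, and $\varepsilon h$ is a left inverse by (\ref{eqvalues}).
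\end{proof}

\end{document}
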